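# Penalty schemes for monotone inclusions without the Fitzpatrick condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boţ and Csetnek proved that their penalty schemes for $0\in Ax+Dx+N_{\operatorname{zer}B}(x)$ converge weakly in the ergodic sense, under a summability condition on the Fitzpatrick function of $B$. That condition can fail for every choice of parameters, for example whenever $B$ is nonzero and skew. We replace it by a strictly weaker local condition. The new condition holds for all steps in $\ell^2\setminus\ell^1$ if $B$ is metrically subregular at the solutions, for the steps $1/n$ if $B$ is semialgebraic, and for suitable steps in every problem on a separable Hilbert space. Adding an anchor gives strong convergence of the iterates themselves. We also prove two converses: the range $\ell^2\setminus\ell^1$ is exact, and no deterministic first-order algorithm converges on all problems, even in $\mathbb R^3$.

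## 1. The problem and previous results

Let $H$ be a real Hilbert space. Throughout:

- $A:H\rightrightarrows H$ is maximally monotone, and $D:H\to H$ is monotone and Lipschitz.
- $B:H\to H$ is monotone and $\mu^{-1}$-Lipschitz, and $C=\operatorname{zer}B$.
- $A+N_C$ is maximally monotone, hence so is $M=A+D+N_C$, and $S=\operatorname{zer}M\neq\emptyset$.

The problem is to find a point of $S$. We use steps $\lambda_n>0$ and penalty parameters $\beta_n>0$, and put $\gamma_n=\lambda_n\beta_n$. Except in Theorems 3 and 4, we assume $(\lambda_n)\in\ell^2\setminus\ell^1$. We study $x_{n+1}=T_nx_n$ and the averages
$$\bar x_n=\frac{\sum_{k\le n}\lambda_kx_k}{\sum_{k\le n}\lambda_k}$$
for three schemes, where $J_{\lambda A}=(\mathrm{Id}+\lambda A)^{-1}$.

**(FB)** $T_nx=J_{\lambda_nA}(x-\lambda_nDx-\gamma_nBx)$. Here $B$ is $\mu$-cocoercive and $\limsup\gamma_n<2\mu$.

**(FBF)** $T_nx=q+\lambda_n(Dx-Dq)+\gamma_n(Bx-Bq)$, where $q=J_{\lambda_nA}(x-\lambda_nDx-\gamma_nBx)$. Here $\limsup\gamma_n<\mu$.

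**(EG)** $T_nx=J_{\lambda_nA}\big(x-\lambda_nDx-\gamma_nB(x-\gamma_nBx)\big)$. Here $\limsup\gamma_n<\mu$.

The first two are the schemes of Boţ and Csetnek [1]. The third applies Korpelevich's extragradient step to $B$ alone.

The main results of [1] (Theorems 15, 20 and 21) extend work of Attouch, Czarnecki and Peypouquet [2, 3]. They assume
$$\sum_n\gamma_n\Big[\sup_{u\in C}\varphi_B(u,p/\beta_n)-\sigma_C(p/\beta_n)\Big]<\infty\qquad\text{for all }p\in\operatorname{ran}N_C,\tag{F}$$
where $\varphi_B$ is the Fitzpatrick function and $\sigma_C$ the support function. For (FB) they also assume that $D$ is cocoercive. They conclude that $\bar x_n$ converges weakly to a solution, and that $x_n$ converges strongly if $A$ is strongly monotone.

The strongest later results for this problem known to me still use conditions of type (F).

- Attouch, Cabot and Czarnecki [4] develop a general theory in continuous time.
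- Peypouquet, Qu and Staudigl [5, 6] add a Tikhonov term and obtain strong convergence to the least-norm solution. In [5], $B$ is cocoercive and coercive. In the discrete result [6], that solution lies in $\operatorname{int}\operatorname{dom}A$.
- Boţ, Chenchene and Hulett [7, 8] prove weak convergence of the iterates, with rates, when the upper level is convex minimization. They use polynomial schedules and an Attouch–Czarnecki condition of type (F).

Without such a condition, there are bounds on gap functions and results on cluster points [8, 9]. For fixed-point constraints, no regularity is needed if the upper operator is Lipschitz and strongly monotone [10]. Global residual error bounds have been used in viscosity methods when both levels are given by nonexpansive maps [11].

Condition (F) excludes simple problems. For $p\in N_C(u)$, the definition of $\varphi_B$ gives
$$\gamma_n\big[\varphi_B(u,p/\beta_n)-\sigma_C(p/\beta_n)\big]=\sup_{z\in H}\big\{\lambda_n\langle p,z-u\rangle-\gamma_n\langle Bz,z-u\rangle\big\}.\tag{1}$$

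**Example A.** Let $B\ne0$ be linear and skew, as in a bilinear saddle-point problem. Then $\langle Bz,z-u\rangle=0$ for $u\in C$, so (1) is $+\infty$ for every nonzero $p\in N_C(u)=C^\perp$.

**Example B.** Let $B$ be the projection onto the closed unit disc in $\mathbb R^2$ centred at $(-1,0)$. It is $1$-cocoercive and semialgebraic, and $C=[0,\infty)\times\{0\}$. Take $p=(0,1)$. The point $p/\beta_n$ lies outside the disc. Sending $z-u$ to infinity in a strictly separating direction shows that (1) is $+\infty$.

In both examples (F) fails for all parameters. Taking $A=0$ and $D\equiv-p$ gives $S=C$, so it does not help to impose (F) only at solutions.

## 2. New results

Consider the qualification
$$\textstyle\bigcup_{t>0}t\,(C-\operatorname{dom}A)=H.\tag{Q}$$
It holds, for instance, if $C$ meets $\operatorname{int}\operatorname{dom}A$. Put $\kappa=1$ for (FB), for (EG), and for (FBF) when (Q) holds. Put $\kappa=0$ for (FBF) otherwise.

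For $u\in C$, $p\in N_C(u)$ and $0<r\le1$, define
$$e_n(u,p,r)=\sup_{\|z-u\|\le r}\big\{\lambda_n\langle p,z-u\rangle-\gamma_n\langle Bz,z-u\rangle-\kappa\gamma_n^2\|Bz\|^2\big\}.$$
This number is finite and nonnegative. It is at most (1), because the supremum is local and a residual term is subtracted.

For nonnegative sequences, write $a_n\prec b_n$ if $a_n\le s_n+\rho_nb_n$ with $s_n,\rho_n\ge0$, $\sum s_n<\infty$ and $\rho_n\to0$. A *multiplier* at $u\in S$ is a vector $p\in N_C(u)$ with $-p\in(A+D)u$. Call $u\in S$ *good* if, for some multiplier $p$ and some $r\in(0,1]$,
$$\sum_ne_n(u,kp,r)<\infty\qquad\text{for all }k\in\mathbb N.$$
We use two hypotheses.

**(V)** $e_n(u,p,1)\prec\lambda_n$ for all $u\in C$ and $p\in N_C(u)$.

**(L)** The good solutions are dense in $S$.

By (1), condition (F) implies (V) and makes every solution good.

**Theorem 1.** Consider any of the three schemes and assume (V).

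**(a)** If (L) holds, then $\bar x_n$ converges weakly to a point of $S$.

**(b)** Suppose that (L) holds, $\kappa=1$ and $\inf\gamma_n>0$. Suppose also that $D$ is cocoercive, $A=\partial f$ with $f$ proper, convex and lower semicontinuous, and $C\cap\operatorname{dom}A$ is dense in $C\cap\overline{\operatorname{dom}A}$. Then $x_n$ itself converges weakly to a point of $S$.

**(c)** If $A+D$ is strongly monotone, then $x_n$ converges strongly to the unique solution.

**(d)** Fix $x_0\in H$ and let $u=\operatorname{proj}_Sx_0$. Let $\varepsilon_n\to0$ be nonincreasing, with $\alpha_n:=\lambda_n\varepsilon_n\in(0,1]$ and $\sum\alpha_n=\infty$. Suppose that $u$ is good or, more generally, that $e_n(u,kp,r)\prec\alpha_n$ for some multiplier $p$, some $r$ and all $k$. Then the anchored iteration
$$x_{n+1}=T_n\big(\alpha_nx_0+(1-\alpha_n)x_n\big)$$
converges strongly to $u$.

Parts (a) and (c) contain the convergence statements of [1] quoted above. Part (d) gives strong convergence under the same hypothesis (F), or the weaker ones here, with no coercivity or interiority assumption.

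The new hypotheses hold very widely. Say that $B$ is *$\theta$-subregular* at $u\in C$, where $0<\theta\le1$, if $d(z,C)\le K\|Bz\|^\theta$ for some $K$ and all $z$ near $u$. The case $\theta=1$ is metric subregularity.

**Theorem 2.** Let $\kappa=1$, and fix an admissible sequence $(\gamma_n)$ with $\inf\gamma_n>0$, so that $\beta_n=\gamma_n/\lambda_n$. Then (V) always holds. Moreover:

**(a)** If $B$ is $\theta$-subregular at $u\in S$ and $\sum\lambda_n^{2/(2-\theta)}<\infty$, then $u$ is good. In particular, if $B$ is metrically subregular at every solution, then every solution is good for every $(\lambda_n)\in\ell^2\setminus\ell^1$.

**(b)** If $H=\mathbb R^d$ and $B$ is semialgebraic or subanalytic, then every solution is good for $\lambda_n=1/n$.

**(c)** If $H$ is separable, then for every problem and every $x_0$ there is a nonincreasing $(\lambda_n)\in\ell^2\setminus\ell^1$ for which (L) holds and $\operatorname{proj}_Sx_0$ is good. If $\dim H<\infty$, this sequence can be chosen independently of $A$, $D$ and $x_0$.

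Thus, in this parameter regime, (F) can be deleted when $B$ is metrically subregular at the solutions. This covers all linear $B$ with closed range, including skew ones, and all piecewise affine $B$ on $\mathbb R^d$ [12]. Also, anchored (EG) with
$$\lambda_n=1/n,\qquad\gamma_n=\mu/2,\qquad\varepsilon_n=1/\log(n+2)$$
converges to $\operatorname{proj}_Sx_0$ for every semialgebraic $B$ and all $A,D$ as in Section 1.

The next two theorems show the limits of further improvement.

**Theorem 3.** Let $\gamma_n\equiv1$ and $0<\lambda_n\to0$. Consider the problems in which $B$ is $1$-cocoercive and metrically subregular at every solution. The averages of (FB) converge weakly to a solution on all these problems, from all starting points, if and only if $(\lambda_n)\in\ell^2\setminus\ell^1$.

Let $\mathcal G$ be the class of convex functions $\Psi$ on $\mathbb R^3$ with $1$-Lipschitz gradient, $\min\Psi=0$ and $\emptyset\ne\operatorname{argmin}\Psi\subset[-1,1]^3$. Consider minimizing the second coordinate over $\operatorname{argmin}\Psi$. This is our problem with $A=0$, $D\equiv(0,1,0)$ and $B=\nabla\Psi$. A *deterministic first-order algorithm* produces, in round $n$, an output $o_n$ and a query $\xi_n$. Both are arbitrary functions of the earlier answers $(\Psi(\xi_i),\nabla\Psi(\xi_i))_{i<n}$.

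**Theorem 4.** For every deterministic first-order algorithm there is $\Psi\in\mathcal G$ for which $(o_n)$ does not converge to a solution.

So in finite dimensions every $B$ has a schedule that works, but no algorithm works for every $B$, however it adapts, averages or anchors. Theorem 4 concerns convergence on one fixed instance. It differs in this respect from the finite-time intractability result for zero-respecting methods in [13].

**Remark on (Q).** For (FBF), some qualification is needed in Theorem 2. Take $B(s,t)=(-t,s)$, $D=0$, and let $A$ be the normal cone of $\{t\ge0\}$. Then $M=N_{\{0\}}$ and $S=\{0\}$, but $(1,0)$ is fixed by every (FBF) step. Scheme (EG) needs no such qualification.

**Scope.** I do not claim convergence rates, or optimality of the exponent in Theorem 2(a) for $\theta<1$. The papers [6–8] also allow a set-valued term at the lower level. Here a maximally monotone lower level $\mathcal B$ is covered through $B=\mathrm{Id}-J_{\mathcal B}$.

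**Standard facts.** We use the following from [14]. A continuous monotone map $H\to H$ is maximally monotone. A maximally monotone operator has a sequentially weak–strong closed graph, and its domain has convex closure. A point $z$ lies in $S$ if and only if $\langle w,u-z\rangle\ge0$ for all $(u,w)\in\operatorname{gr}M$.

We also use the Opial–Passty lemma [1, Lemma 1]. Suppose $\|x_n-u\|$ converges for every $u\in S$. If all weak cluster points of $(x_n)$, respectively $(\bar x_n)$, lie in $S$, then that sequence converges weakly to a point of $S$.

## 3. A local-to-global inequality

The iterates need not enter the small ball that defines $e_n$. The key step shows that monotonicity carries the local information to the whole space. The proof is in the spirit of the transportation formula and the Brøndsted–Rockafellar property for enlargements [15].

**Lemma 5.** Let $F:H\to H$ be monotone and $2$-Lipschitz, with $Fu=0$. Let $\xi\in H$, $r>0$, $\kappa\in\{0,1\}$ and
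$$e=\sup_{\|z-u\|\le r}\{\langle\xi,z-u\rangle-\langle Fz,z-u\rangle-\kappa\|Fz\|^2\}.$$
If $y\in H$, $0<t<1$ and $3t\|y-u\|\le r$, then
$$\langle\xi,y-u\rangle\le3\langle Fy,y-u\rangle+2\kappa t\|Fy\|^2+\frac{e+\|\xi\|^2}{t}.$$

*Proof.* Translate so that $u=0$. Put $b=Fy$, $G=\langle b,y\rangle$, $z=J_F(t(y+b))$ and $h=z-ty$. Then $Fz=tb-h$. Since $J_F$ is nonexpansive and fixes $0$, we have $\|z\|\le3t\|y\|\le r$. Expanding the inner products gives
$$(1-t)\langle Fz,z\rangle+t\langle Fz-b,z-y\rangle=t(1-t)G-\|h\|^2.$$
Both inner products on the left are nonnegative. Dropping the second and dividing by $1-t$ gives $\langle Fz,z\rangle+\|h\|^2\le tG$. Hence
$$\begin{aligned}
t\langle\xi,y\rangle&=\langle\xi,z\rangle-\langle\xi,h\rangle\\
&\le e+\langle Fz,z\rangle+\kappa\big(2t^2\|b\|^2+2\|h\|^2\big)+\|h\|^2+\|\xi\|^2\\
&\le e+\|\xi\|^2+3tG+2\kappa t^2\|b\|^2.
\end{aligned}$$
Divide by $t$. ∎

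## 4. One step of the schemes

Fix $u\in C\cap\operatorname{dom}A$ and $g\in(A+D)u$. In this section $c$ and $K$ are positive constants that may change from line to line. Neither they nor the meaning of "large $n$" depend on $x$, and the constants do not depend on $n$. We write $\lambda,\gamma,T$ for $\lambda_n,\gamma_n,T_n$.

Given $x\in H$, let $q$ be the output of the resolvent in the computation of $Tx$. The input of that resolvent is $q+\lambda a$ for some $a\in Aq$. Put $y=x$ for (FB), $y=x-\gamma Bx$ for (EG), and $y=q$ for (FBF). Define
$$b=\gamma By,\qquad G=\langle b,y-u\rangle,\qquad\Gamma=\langle a+Dq-g,q-u\rangle,\qquad W=1+\|x-u\|^2,$$
$$R=G+\kappa\|b\|^2/W+\|x-y\|^2+\|x-q\|^2.$$
By monotonicity, $G\ge0$ and $\Gamma\ge0$.

**Lemma 6.** For large $n$ and all $x$, we have $\|y-u\|\le K\sqrt W$ and
$$\|Tx-u\|^2\le\|x-u\|^2-2\lambda\Gamma-2\lambda\langle g,y-u\rangle-cR+K\lambda^2W.\tag{2}$$

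*Proof.* We use the identity, valid for any four points,
$$\|x'-u\|^2=\|x-u\|^2-2\langle x-x',y-u\rangle-\|x-y\|^2+\|x'-y\|^2.\tag{3}$$

*Schemes (FB) and (EG).* For large $n$, $\|y-u\|\le2\|x-u\|$. Put $\hat x=x-b$.

For (FB), cocoercivity gives $\|b\|^2\le\ell G$ with a fixed $\ell<2$. For (EG), $\|\hat x-y\|\le\ell\|x-y\|$ with a fixed $\ell<1$, and therefore $\|b\|\le2\|x-y\|$. In both cases (3) with $x'=\hat x$ yields
$$\|\hat x-u\|^2\le\|x-u\|^2-c\big(G+\|b\|^2+\|x-y\|^2\big).$$
Now $Tx=q$ and $\hat x-q=\lambda(a+Dx)$, so
$$\|q-u\|^2=\|\hat x-u\|^2-\|\hat x-q\|^2-2\lambda\Gamma-2\lambda\langle g,y-u\rangle+E,$$
where $E=2\lambda\langle g,y-q\rangle+2\lambda\langle Dq-Dx,q-u\rangle$. We have
$$\|x-q\|^2\le2\|b\|^2+2\|\hat x-q\|^2,$$
so the negative terms provide $-cR$. Also
$$|E|\le K\lambda\sqrt W\big(\|x-y\|+\|x-q\|\big)+K\lambda\|x-q\|^2.$$
Young's inequality and $\lambda_n\to0$ give (2).

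*Scheme (FBF).* Here $x-Tx=\lambda(a+Dq)+b$. For large $n$, the map $\lambda D+\gamma B$ is $\ell$-Lipschitz with a fixed $\ell<1$, so $\|Tx-q\|\le\ell\|x-q\|$. By (3),
$$\|Tx-u\|^2\le\|x-u\|^2-2\lambda\Gamma-2\lambda\langle g,q-u\rangle-2G-(1-\ell^2)\|x-q\|^2.\tag{4}$$
Since $u=J_{\lambda A}(u+\lambda(g-Du))$, nonexpansiveness gives
$$\|q-u\|\le2\|x-u\|+\lambda\|g\|\le K\sqrt W.$$
This proves the lemma when $\kappa=0$.

Now assume (Q). Take $u'\in C$, $u''\in\operatorname{dom}A$ and $g''\in(A+D)u''$. Monotonicity of $B$, and then of $A+D$, gives
$$\langle b,u'-u''\rangle\le\langle b,q-u''\rangle\le\langle x-Tx-\lambda g'',q-u''\rangle\le K'\sqrt W\big(\|x-q\|+\lambda\big),$$
with $K'$ independent of $n$ and $x$. Consider the family of vectors
$$\frac{b}{\sqrt W(\|x-q\|+\lambda)},$$
indexed by large $n$ and $x\in H$. By (Q), it is bounded above against each vector of $H$. By the uniform boundedness principle, it is bounded in norm. Thus $\|b\|^2/W\le K(\|x-q\|^2+\lambda^2)$, and (4) implies (2) with $\kappa=1$. ∎

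**Proposition 7.** Let $p\in N_C(u)$, $w=g+p$ and $r\in(0,1]$. There are $k\in\mathbb N$ and $c,K>0$ such that, for large $n$ and all $x$,
$$\|T_nx-u\|^2+\Delta_n(x)\le\|x-u\|^2+2\lambda_n\langle w,u-x\rangle+\eta_n\big(1+\|x-u\|^2\big),\tag{5}$$
where
$$\Delta_n(x)=2\lambda_n\big(\Gamma+|\langle p,y-u\rangle|\big)+cR\ge0,\qquad\eta_n=K\big(\lambda_n^2+e_n(u,kp,r)\big).$$

*Proof.* Fix the constant $c$ of (2) and an integer $k\ge24/c$. Put $m=\langle p,y-u\rangle$ and $m_+=\max(m,0)$. Then
$$-2\lambda\langle g,y-u\rangle=2\lambda\langle w,u-x\rangle+2\lambda\langle w,x-y\rangle+4\lambda m_+-2\lambda|m|.$$
The second term on the right is at most $\frac c2\|x-y\|^2+K\lambda^2$.

Since $\|y-u\|\le KW$, there is a constant $t_0\in(0,1)$ such that $t=t_0/W$ satisfies $3t\|y-u\|\le r$. Apply Lemma 5 with this $t$, with $F=\gamma B$ and with $\xi=k\lambda p$. Its right-hand side is nonnegative, so it also bounds $k\lambda m_+$. Multiplying by $4/k$ gives
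$$4\lambda m_+\le\tfrac c2\big(G+\kappa\|b\|^2/W\big)+K\big(e_n(u,kp,r)+\lambda^2\big)W.$$
Substitute these bounds into (2) and rename $c/2$ as $c$. ∎

## 5. Proof of Theorem 1

**Lemma 8.** Assume (V). Let $(x_n)$ be bounded, with $x_{n+1}=T_n\tilde x_n$ and $\|\tilde x_n-x_n\|=o(\lambda_n)$.

(i) For each $(u,w)\in\operatorname{gr}M$ there is $\delta_n\prec\lambda_n$ such that, for all $n$,
$$\|x_{n+1}-u\|^2\le\|x_n-u\|^2+2\lambda_n\langle w,u-x_n\rangle+\delta_n.\tag{6}$$

(ii) Let $\pi_{N,n}\ge0$ satisfy $\sum_{n=1}^N\pi_{N,n}\lambda_n=1$ and
$$V_N:=\pi_{N,1}+\sum_{n=2}^N(\pi_{N,n}-\pi_{N,n-1})_+\to0.$$
Then every weak cluster point of $z_N=\sum_{n=1}^N\pi_{N,n}\lambda_nx_n$ lies in $S$.

*Proof.* (i) Apply (5) at $\tilde x_n$ with $r=1$. By (V), $\eta_n\prec\lambda_n$. Replacing $\tilde x_n$ by $x_n$ costs $o(\lambda_n)$. Enlarge finitely many $\delta_n$ to cover small $n$.

(ii) Multiply (6) by $\pi_{N,n}$ and sum by parts:
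$$2\langle w,z_N-u\rangle\le V_N\sup_n\|x_n-u\|^2+\sum_{n\le N}\pi_{N,n}\delta_n.$$
The last sum tends to $0$, because $\pi_{N,n}\le V_N\to0$, $\sum_n\pi_{N,n}\lambda_n=1$ and $\delta_n\prec\lambda_n$. So every weak cluster point $z$ satisfies $\langle w,u-z\rangle\ge0$ for all $(u,w)\in\operatorname{gr}M$. ∎

We also need an elementary fact. Let $\alpha_n\in(0,1]$ with $\sum\alpha_n=\infty$, and put $P_{N,n}=\prod_{j=n+1}^N(1-\alpha_j)$. Then $P_{N,n}\to0$ for fixed $n$, and $P_{N,n}-P_{N,n-1}=\alpha_nP_{N,n}$. Consequently
$$\sum_{n=1}^N\alpha_nP_{N,n}=1-P_{N,0},\qquad\sum_{n=1}^NP_{N,n}\delta_n\to0\ \text{ whenever }\delta_n\prec\alpha_n.\tag{7}$$
For the second claim, use dominated convergence on the summable part of $\delta_n$, and the first claim on the rest.

Below, $u$ is a solution, $p$ is the relevant multiplier, and $d_n=\|x_n-u\|^2$. We use (5) with $g=-p$ and $w=0$.

**Proof of (a).** Let $u$ be good. Then $\sum\eta_n<\infty$, and for large $n$
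$$1+d_{n+1}+\Delta_n(x_n)\le(1+\eta_n)(1+d_n).$$
Hence $d_n$ converges and $\sum\Delta_n(x_n)<\infty$. By density, $\|x_n-u'\|$ converges for every $u'\in S$. Apply Lemma 8 with $\tilde x_n=x_n$ and $\pi_{N,n}=1/\sum_{j\le N}\lambda_j$, and then the Opial–Passty lemma.

**Proof of (b).** Fix a good $u$. Write $y_n,q_n,a_n,\Gamma_n$ for the quantities of Section 4 at $x_n$. From $\sum\Delta_n(x_n)<\infty$ we get
$$x_n-y_n\to0,\qquad x_n-q_n\to0,\qquad By_n\to0,\qquad\sum\lambda_n\phi_n<\infty,$$
where $\phi_n=\Gamma_n+|\langle p,y_n-u\rangle|$. In particular, every weak cluster point of $(x_n)$ lies in $C\cap\overline{\operatorname{dom}A}$.

Let $x_{m_j}\rightharpoonup z'$. It suffices to show that $z'\in S$. Put
$$\rho_j=\frac1j+\Big(\sum_{n\ge m_j}\lambda_n\phi_n\Big)^{1/2},$$
and let $n_j$ be the first $n\ge m_j$ with $\phi_n\le\rho_j$. It exists because $\sum\lambda_n=\infty$. Then
$$\phi_{n_j}\to0,\qquad\sum_{m_j\le n<n_j}\lambda_n\le\rho_j\to0.\tag{8}$$
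Passing to a subsequence, assume $x_{n_j}\rightharpoonup z$.

We first show that $z\in S$. Let $v=-p-Du\in\partial f(u)$, and let $D$ be $\nu$-cocoercive. Since $a_n\in\partial f(q_n)$,
$$\Gamma_n\ge\big[f(q_n)-f(u)-\langle v,q_n-u\rangle\big]+\nu\|Dq_n-Du\|^2.$$
Both terms are nonnegative, so both tend to $0$ along $(n_j)$. By weak lower semicontinuity, $z$ minimizes $f-\langle v,\cdot\rangle$, so $v\in\partial f(z)$. Closedness of the graph of $D$ gives $Dz=Du$. Finally, $z\in C$ and $\langle p,z-u\rangle=0$, so $p\in N_C(z)$. Thus $0=v+Dz+p\in Mz$.

We now show that $z'=z$. Take $u'\in C\cap\operatorname{dom}A=\operatorname{dom}M$. Summing (6) for $u'$ over $m_j\le n<n_j$ and using (8) gives
$$\limsup_j\big(\|x_{n_j}-u'\|^2-\|x_{m_j}-u'\|^2\big)\le0.$$
Since $\|x_n-z\|$ converges, expanding both squares around $z$ shows that the left side equals $2\langle z-z',z-u'\rangle$. By the density hypothesis we may let $u'\to z'$. This gives $z'=z$.

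**Proof of (c).** Let $A+D$ be $\nu$-strongly monotone. Then
$$2\Gamma\ge2\nu\|q-u\|^2\ge\nu\|x-u\|^2-2\nu\|x-q\|^2.$$
So (5), with $r=1$, gives for large $n$
$$d_{n+1}\le(1-\nu\lambda_n)d_n+\eta_n(1+d_n),\qquad\eta_n\prec\lambda_n.$$
Eventually $\nu\lambda_n\le1$ and $\eta_n\le s_n+\nu\lambda_n/2$, with $(s_n)$ summable. Hence $\max(1,d_{n+1})\le(1+2s_n)\max(1,d_n)$, and $(d_n)$ is bounded. Therefore $\eta_n(1+d_n)\prec\lambda_n$. Iterating the recursion from a large index and using (7) with $\alpha_n=\nu\lambda_n$ gives $d_n\to0$.

**Proof of (d).** Put $\tilde x_n=\alpha_nx_0+(1-\alpha_n)x_n$. In (5) we now have $\eta_n\prec\alpha_n$, so eventually $\eta_n\le s_n+\alpha_n/2$ with $(s_n)$ summable. Let
$$m_n=\max\{2+2\|x_0-u\|^2,\ 1+d_n\}.$$
By convexity, $1+\|\tilde x_n-u\|^2\le(1-\alpha_n/2)m_n$. Thus, for large $n$,
$$1+d_{n+1}\le(1+\eta_n)(1-\alpha_n/2)m_n\le(1+s_n)m_n.$$
It follows that $m_{n+1}\le(1+s_n)m_n$, so $(x_n)$ is bounded. Hence $\|\tilde x_n-x_n\|=O(\alpha_n)=o(\lambda_n)$.

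Expanding $\|\tilde x_n-u\|^2$ in (5) gives, for all $n$ and some $\delta_n\prec\alpha_n$,
$$d_{n+1}\le(1-\alpha_n)d_n+2\alpha_n\langle x_0-u,x_n-u\rangle+\delta_n.$$
Set $\pi_{N,n}=\varepsilon_nP_{N,n}/(1-P_{N,0})$ and $z_N=\sum_{n\le N}\pi_{N,n}\lambda_nx_n$. By (7), $\sum_n\pi_{N,n}\lambda_n=1$. Iterating the recursion gives
$$d_{N+1}\le P_{N,0}d_1+2(1-P_{N,0})\langle x_0-u,z_N-u\rangle+\sum_{n\le N}P_{N,n}\delta_n.\tag{9}$$
Since $(\varepsilon_n)$ is nonincreasing and tends to $0$, (7) yields
$$(1-P_{N,0})V_N\le\varepsilon_1P_{N,1}+\sum_{n=2}^N\varepsilon_n\alpha_nP_{N,n}\to0.$$
By Lemma 8, all weak cluster points of the bounded sequence $(z_N)$ lie in $S$. As $u=\operatorname{proj}_Sx_0$, this implies $\limsup\langle x_0-u,z_N-u\rangle\le0$. Now (7) and (9) give $d_N\to0$. ∎

## 6. Proof of Theorem 2

Let $\gamma=\inf\gamma_n>0$. For $u\in C$ and $p\in N_C(u)$, put
$$\omega_{u,p}(s)=\sup_{\|z-u\|\le1}\{\langle p,z-u\rangle-s\|Bz\|^2\}.$$
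This function is nonnegative and nonincreasing, and
$$e_n(u,p,1)\le\lambda_n\,\omega_{u,p}(\gamma^2/\lambda_n).\tag{10}$$

We claim that $\omega_{u,p}(s)\to0$ as $s\to\infty$. Otherwise there are $\delta>0$ and points $z_j$ with $\|z_j-u\|\le1$ and $\langle p,z_j-u\rangle\ge\delta+j\|Bz_j\|^2$. Then $Bz_j\to0$. A weak cluster point $z$ of $(z_j)$ therefore lies in $C$ and satisfies $\langle p,z-u\rangle\ge\delta$. This contradicts $p\in N_C(u)$. The claim and (10) prove (V).

**(a)** Choose $r$ so that the subregularity bound holds on the ball of radius $r$ about $u$. Since $\langle p,z-u\rangle\le\|p\|\,d(z,C)$,
$$e_n(u,kp,r)\le\sup_{t\ge0}\{kK\|p\|\lambda_nt^\theta-\gamma^2t^2\}=O\big(\lambda_n^{2/(2-\theta)}\big).$$

**(b)** Łojasiewicz's inequality [16, §6] states that a continuous subanalytic function $F$ on $\mathbb R^d$ with nonempty zero set $Z$ satisfies $d(z,Z)\le K|F(z)|^\theta$ on any given compact set, for some $K>0$ and $\theta\in(0,1]$. Apply it to $F(z)=\|Bz\|$ near each solution. Since $2/(2-\theta)>1$, part (a) applies to $\lambda_n=1/n$.

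**(c)** Choose a countable dense subset of $S$ containing $\operatorname{proj}_Sx_0$, and a multiplier $p$ at each of its points $u$. Enumerate the functions $\omega_{u,kp}$, $k\in\mathbb N$, as $\omega_1,\omega_2,\dots$. Choose increasing integers $N_m\ge2^m$ with $\omega_j(\gamma^2N_m)\le2^{-m}$ for all $j\le m$.

Let $(\lambda_n)$ consist of consecutive blocks, the $m$-th having $N_m$ terms equal to $1/N_m$. Then $\sum\lambda_n=\infty$ and $\sum\lambda_n^2=\sum1/N_m<\infty$. For each $j$,
$$\sum_n\lambda_n\omega_j(\gamma^2/\lambda_n)=\sum_m\omega_j(\gamma^2N_m)<\infty.$$
By (10), all the chosen solutions are good.

If $\dim H<\infty$, use instead
$$\omega_j(s)=\sup_{\|z\|\le j}\big(j\,d(z,C)-s\|Bz\|^2\big)_+.$$
These functions depend only on $B$, and they tend to $0$ by compactness. Also $\omega_{u,p}\le\omega_j$ whenever $j\ge\max(\|u\|+1,\|p\|)$. ∎

## 7. Proof of Theorem 3

In this section and the next we use the Moreau envelope
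$$\Psi(x)=\min_y\{h(y)+\tfrac12\|x-y\|^2\}$$
of a proper, convex, lower semicontinuous function $h$. It is convex and has the same minimum and minimizers as $h$. Its gradient $\mathrm{Id}-\operatorname{prox}_h$ is $1$-cocoercive [14].

Sufficiency follows from Theorems 1(a) and 2(a). If $(\lambda_n)\in\ell^1$, take $H=\mathbb R$, $A=\mathrm{Id}$, $B=D=0$ and $x_1=1$. Then $S=\{0\}$, but $\bar x_n\ge\lambda_1/\sum_k\lambda_k>0$.

It remains to treat $\sum\lambda_n^2=\infty$. In this case $\sum\lambda_n=\infty$ as well.

**A family of problems.** For any function $\chi:(0,\infty)\to\{-1,1\}$, define on $\mathbb R^2$
$$h(s,t)=\sup_{\tau>0}\{\tau t-\tau^2(2+\chi(\tau)s)\}\quad\text{if }|s|\le1,$$
and $h=+\infty$ otherwise. This function is convex and lower semicontinuous, and
$$t_+^2/12\le h(s,t)\le t_+^2/4\qquad(|s|\le1).\tag{11}$$
Take $B=\mathrm{Id}-\operatorname{prox}_h$, $A=0$, $D\equiv(0,-1)$ and $x_1=0$. Then $C=[-1,1]\times(-\infty,0]$ and $S=[-1,1]\times\{0\}$.

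For $w=\operatorname{prox}_hx$ we have $Bx\in\partial h(w)$, so
$$d(w,C)^2/12\le h(w)\le\|Bx\|\,d(w,C).$$
Hence $d(x,C)\le13\|Bx\|$, and $B$ is metrically subregular.

Write $w_n=(s_n,t_n)=\operatorname{prox}_hx_n$. Then $w_1=0$, and (FB) reads $x_{n+1}=(s_n,t_n+\lambda_n)$. The number $t_n+\lambda_n-t_{n+1}$ is a subgradient of $h(s_{n+1},\cdot)$ at $t_{n+1}$. By (11) and convexity, a subgradient at $t$ is $0$ if $t\le0$, and lies in $[t/12,t]$ if $t>0$. By induction, $t_{n+1}>0$ and
$$\lambda_n/2\le t_{n+1}\le\tfrac{12}{13}(t_n+\lambda_n).$$
Therefore $t_n\to0$ and $\sum t_n^2=\infty$.

**Claim 1.** *If $\chi$ equals a constant $\chi_0$ on some interval $(0,\rho]$, then the first coordinate of $\bar x_n$ tends to $\chi_0$.*

For $0<t<\rho$, the terms with $\tau>\rho$ in the supremum are negative, and
$$h(s,t)=\frac{t^2}{4(2+\chi_0s)}\qquad(|s|\le1).$$
For large $n$, optimality in the first coordinate thus gives
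$$s_{n+1}=\operatorname{proj}_{[-1,1]}\Big(s_n+\frac{\chi_0t_{n+1}^2}{4(2+\chi_0s_{n+1})^2}\Big).$$
So $\chi_0s_{n+1}\ge\min\{1,\ \chi_0s_n+t_{n+1}^2/36\}$. Hence $s_n=\chi_0$ eventually, which proves the claim.

**Claim 2.** *If $12\rho<\min(t_2,\dots,t_N)$, then changing $\chi$ on $(0,\rho]$ does not change $x_1,\dots,x_N$.*

For $t>12\rho$, the terms with $\tau\le\rho$ are at most $\rho t<t^2/12$. So $h$ is unchanged on the open set $\{t>12\rho\}$, which contains $w_2,\dots,w_N$. A local minimizer of the convex proximal objective is its unique global minimizer. The claim follows by induction.

**Conclusion.** Start with $\chi^1\equiv-1$, $\rho_1=1$ and $N_0=1$. Suppose $\chi^j=(-1)^j$ on $(0,\rho_j]$. By Claim 1, choose $N_j>N_{j-1}$ so that, for $\chi^j$, the first coordinate of $\bar x_{N_j}$ is within $1/2$ of $(-1)^j$. Choose $0<\rho_{j+1}<\rho_j/2$ satisfying the hypothesis of Claim 2 for $N=N_j$. Obtain $\chi^{j+1}$ by reversing the sign of $\chi^j$ on $(0,\rho_{j+1}]$.

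The pointwise limit $\chi$ agrees with $\chi^j$ on $(\rho_{j+1},\infty)$. By Claim 2, it produces the same $\bar x_{N_j}$ as $\chi^j$, for every $j$. So its averages diverge. ∎

## 8. Proof of Theorem 4

We construct a resisting oracle in the sense of Nemirovski and Yudin [17]. For $k\ge1$, let
$$Q_k=\{(s,t):|s|\le1,\ -3^{-k}(2+(-1)^ks)\le t\le1\}.$$
These are decreasing compact convex subsets of $[-1,1]^2$. The minimum of $t$ over $Q_k$ is attained only at $s=(-1)^k$.

Put $k_0=1$, $I_0=[-1,1]$ and $h_0=0$. In round $n$, the algorithm produces $o_n$ and $\xi_n$. Let $s_n$ be the first coordinate of $o_n$. We respond as follows.

1. Set $k_n=k_{n-1}+1$ if $(-1)^{k_{n-1}}s_n>1/2$. Otherwise set $k_n=k_{n-1}$.
2. Choose a nondegenerate closed interval $I_n\subset I_{n-1}$ that omits the third coordinate of $\xi_n$. Put $E_n=Q_{k_n}\times I_n$, so that $\xi_n\notin E_n$.
3. Choose $c_n\in(0,1]$ with $c_n\,d(y_i,E_n)^2\le h_i(y_i)$ for all $1\le i<n$.
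4. Put $h_n=\max\{h_{n-1},\,c_n\,d(\cdot,E_n)^2\}$ and $y_n=\operatorname{prox}_{h_n}\xi_n$.
5. Answer with the value $h_n(y_n)+\frac12\|\xi_n-y_n\|^2$ and the gradient $\xi_n-y_n$.

Step 3 is always possible, because every round produces $h_n(y_n)>0$. Indeed, the sets $E_n$ decrease, so $0\le h_n\le d(\cdot,E_n)^2$. Hence $\partial h_n=\{0\}$ on $E_n$. If $y_n$ were in $E_n$, then $\xi_n-y_n\in\partial h_n(y_n)$ would force $\xi_n=y_n\in E_n$, which is false. Thus $h_n(y_n)\ge c_n\,d(y_n,E_n)^2>0$.

Let $h=\sup_nh_n$ and $E=\bigcap_nE_n$. The set $E$ is nonempty, compact and convex. The function $h$ is convex, satisfies $0\le h\le d(\cdot,E)^2$, and vanishes exactly on $E$. So its Moreau envelope $\Psi$ belongs to $\mathcal G$, and $\operatorname{argmin}\Psi=E$.

For each $n$ we have $h\ge h_n$, and step 3 gives $h(y_n)=h_n(y_n)$. Hence $\operatorname{prox}_h\xi_n=y_n$, and the answer in round $n$ was exactly $(\Psi(\xi_n),\nabla\Psi(\xi_n))$. The sequence $(o_n)$ is therefore the output of the algorithm on the single instance $\Psi$.

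There are two cases.

- If $k_n\to\infty$, then $s_n>1/2$ infinitely often and $s_n<-1/2$ infinitely often. So $(o_n)$ diverges.
- Otherwise $k_n=k$ for all large $n$, and $E=Q_k\times\bigcap_nI_n$. Every solution has first coordinate $(-1)^k$, while $(-1)^ks_n\le1/2$ for all large $n$. So $o_n$ eventually stays at distance at least $1/2$ from the solution set. ∎
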